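\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue,unicode]{hyperref}

\title{A linear--quadratic dichotomy for matrices\\ with few distinct entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\maketitle

\begin{abstract}
Let $N(r,L)$ be the largest size of a square matrix of rank at most $r$ that has zeros on the
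diagonal and elements of $L$ elsewhere. Bukh proved that $N(r,L)$ is superlinear exactly when $L$
satisfies an integer linear relation whose coefficients add up to~$1$. He showed that the growth
is then at least $r^{3/2}$, with better exponents in special cases, and conjectured that it is
always at least quadratic.

We give a short elementary proof of his theorem, which also establishes the conjecture. Over every
field, either $N(r,L)\leq \abs{L}r+1$ for all $r$, or $N(r,L)=\Omega(r^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
A linear-algebraic bound on the size of a combinatorial configuration often comes down to the
assertion that a certain matrix with constant diagonal and few distinct entries has large rank.
The Frankl--Wilson theorem \cite{frankl_wilson} is a well-known example. Bukh \cite{bukh} asked
how much can be deduced from the set of entries alone.

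Throughout, $F$ is an arbitrary field and $L=\{\alpha_1,\dotsc,\alpha_k\}$ is a set of $k\geq 1$
non-zero elements of~$F$. Following \cite{bukh}, a square matrix is an \emph{$(L,\lambda)$-matrix}
if it has $\lambda$ in every diagonal position and an element of $L$ in every other position.
An \emph{$L$-matrix} is an $(L,0)$-matrix, and
\[
  N(r,L)\eqdef\max\{n : \text{some }n\text{-by-}n\ L\text{-matrix has rank at most }r\}.
\]
Trivially $N(r,L)\geq r$, and a standard polynomial argument gives $N(r,L)\leq\binom{r+k}{k}$
\cite[Proposition~1 and Lemma~10]{bukh}.

A \emph{primitive linear relation} on $L$ is a tuple $(A_1,\dotsc,A_k)\in\Z^k$ with
\[
  A_1\alpha_1+\dotsb+A_k\alpha_k=0\qquad\text{and}\qquad A_1+\dotsb+A_k=1.
\]
The central result of \cite{bukh}, Theorem~3 there, says that three conditions are equivalent:
that $N(r-1,L)>kr$ for some $r$, that $L$ has a primitive linear relation, and that
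$N(r,L)=\Omega(r^{3/2})$. It also says that the exponent improves to $5/3$ when $\abs{L}\leq 3$,
and to $2$ when $\abs{L}=2$ or $L\subset\Z$. Bukh conjectured that $2$ is valid for every~$L$.
We prove all of this, including the conjecture, from one rank inequality and one explicit matrix.

\subsection{General remarks on the proofs}
To find a primitive linear relation, Bukh views a determinant as a polynomial in
$\alpha_1,\dotsc,\alpha_k$, shows that it vanishes to high order, and extracts a linear
polynomial using Hasse derivatives, secant varieties and a criterion for the integer solubility of
linear systems. We use instead the fact that applying an additive map to the entries multiplies
the rank by at most~$k$ (Lemma~\ref{lem:additive}). This extends the familiar reduction modulo a
prime, discussed in \cite[Section~1.2]{bukh}, to maps that need not respect multiplication.
The nearest precursor that we know is \cite[Lemma~32]{bukh}, which compares spans over a field
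and over a subfield, and is used there for a different theorem.

The lower bounds in \cite{bukh} come from three configurations of flats in projective spaces, one
for each exponent. The quadratic one \cite[Theorem~22]{bukh} generalizes a construction of Babai
and Frankl \cite{babai_frankl}. It starts from a constant matrix indexed by the points of a plane,
and alters it along lines of several slopes. This works for relations with just one negative
coefficient. We keep the lines, but start from a non-constant matrix, whose entry for a pair of
points is determined by the slope seen in the \emph{first coordinate} where their abscissas differ.
Splitting pairs according to the first differing coordinate is a standard device. We were guided by
the work of Shigeta and Amano \cite{shigeta_amano}, who use such a splitting to build $0/1$-matrices of
rank $n^{1/2+o(1)}$ with fooling sets of size~$n$.

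More recently, Rakhmonov and Yip \cite{rakhmonov_yip} proved cubic lower bounds for all
three-element sets $L\subset\F_p\setminus\{0\}$, and for certain three-element sets of integers.
We know of no earlier improvement on the exponent $3/2$ for general~$L$.

\section{Statement of results}
\subsection{Sets of superlinear growth}
The following is our main result. Constants in asymptotic notation may depend on~$L$.
\begin{theorem}[Proved in Section~\ref{sec:main}]\label{thm:main}
These conditions on $L$ are equivalent:
\begin{enumerate}
\item $N(r,L)\geq kr+2$ for some integer $r\geq 0$;
\item $L$ has a primitive linear relation;
\item $N(r,L)=\Omega(r^2)$.
\end{enumerate}
When they hold, the bound in (c) is achieved by symmetric matrices.
\end{theorem}
This contains \cite[Theorem~3]{bukh} with all its special cases. Indeed, the inequality
$N(r-1,L)>kr$ implies (a) with $r-1$ in place of $r$. Condition (c) implies the lower bounds with
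exponents $3/2$, $5/3$ and $2$, and any of those implies that $N(r-1,L)>kr$ for large~$r$.

The exponent $2$ is best possible, since $N(r,L)=O(r^2)$ when $k=2$. So is the coefficient $k$ in (a);
see Section~\ref{sec:remarks}. The proof of Theorem~\ref{thm:main} consists of
Section~\ref{sec:upper} and Subsection~\ref{subsec:square}.

\subsection{Sets of linear growth}
Two other classification theorems of \cite{bukh} follow quickly from the same tools, and we include
their proofs. The first is \cite[Theorem~2]{bukh}.
\begin{theorem}[Proved in Section~\ref{sec:main}]\label{thm:linear}
The ratio $N(r,L)/r$ tends to a finite or infinite limit as $r\to\infty$. Moreover, these conditions
on $L$ are equivalent:
\begin{enumerate}
\item $N(r-1,L)\geq r+1$ for some integer $r\geq 1$;
\item $P(\alpha_1,\dotsc,\alpha_k)=0$ for some homogeneous $P\in\Z[x_1,\dotsc,x_k]$ with $P(1,\dotsc,1)=1$;
\item $\lim_{r\to\infty} N(r,L)/r>1$.
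\end{enumerate}
\end{theorem}

\subsection{Sets of arbitrary growth}
The second is \cite[Theorem~8]{bukh}, where the bound has $2kr$ in place of our $kr+1$.
\begin{theorem}[Proved in Section~\ref{sec:main}]\label{thm:compare}
If the $k$-element sets $L=\{\alpha_1,\dotsc,\alpha_k\}$ and $L'=\{\alpha_1',\dotsc,\alpha_k'\}$ in
$F\setminus\{0\}$ have the same primitive linear relations, then $N(r,L)\leq N(kr+1,L')$ for all~$r$.
\end{theorem}

\section{Upper bounds}\label{sec:upper}
Let $G$ be the additive subgroup of $F$ generated by $L$, and let $D\subseteq G$ be the subgroup
generated by the differences $\alpha_i-\alpha_j$. The sums $\sum A_i\alpha_i$ with $A_i\in\Z$ and
$\sum A_i=1$ form the coset $\alpha_1+D$. Thus
\begin{equation}\label{eq:coset}
  L\text{ has a primitive linear relation}\iff 0\in\alpha_1+D.
\end{equation}
We write $I$ for the identity matrix, $J$ for the all-$1$ matrix, and $\phi[M]$ for the result of
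applying a map $\phi$ to every entry of~$M$.

\begin{lemma}\label{lem:additive}
Let $\phi$ be a homomorphism from $G$ to the additive group of a field $F'$. Then every matrix $M$
with entries in $G$ satisfies $\rank_{F'}\phi[M]\leq k\rank_F M$.
\end{lemma}
\begin{proof}
Put $r=\rank_F M$, and choose $r$ columns that span the column space of~$M$. Let $\Lambda$ be the
group of all integer combinations of the rows. A combination that vanishes in the chosen columns
vanishes in every column, so restriction to the chosen columns embeds $\Lambda$ in~$G^r$.
The group $G^r$ is a quotient of $\Z^{kr}$, and so each of its subgroups can be generated by $kr$
elements. Take $kr$ generators of $\Lambda$, and apply $\phi$ to their coordinates. Every row of
$\phi[M]$ is an integer combination of the resulting $kr$ vectors.
\end{proof}

\begin{corollary}\label{cor:upper}
If $L$ has no primitive linear relation, then $N(r,L)\leq kr+1$ for all $r\geq 0$.
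\end{corollary}
\begin{proof}
All the $\alpha_i$ have the same image in $G/D$. This image generates $G/D$, and is non-zero
by~\eqref{eq:coset}. Hence there are a prime $p$ and a homomorphism $\phi\colon G\to\F_p$ that
sends every $\alpha_i$ to~$1$. If $M$ is an $n$-by-$n$ $L$-matrix, then $\phi[M]=J-I$, and
Lemma~\ref{lem:additive} gives
\[
  n-1\leq\rank_{\F_p}(J-I)\leq k\rank_F M.\qedhere
\]
\end{proof}

\section{Constructions}
\subsection{Matrices of size \texorpdfstring{$\Omega(r^2)$}{quadratic in the rank}}\label{subsec:square}
\begin{theorem}\label{thm:square}
For each $\lambda\in\alpha_1+D$ there is a constant $c$ such that, for every $n\geq 1$, some
symmetric $n$-by-$n$ $(L,\lambda)$-matrix has rank at most $c\sqrt{n}$.
\end{theorem}
\begin{proof}
The element $\lambda-\alpha_1$ is a sum of differences of elements of~$L$. Padding the sum with
terms $\alpha_1-\alpha_1$, we may assume that the number of terms is a prime~$q$, and write
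\[
  \lambda=\alpha_1+\sum_{s\in\F_q}(\beta_s-\gamma_s)\qquad\text{with }\beta_s,\gamma_s\in L.
\]
The field $\F_q$ is used only for indexing; the matrices below are over~$F$.

Let $t\geq 1$, and index the rows and columns by $\F_q^t\times\F_q^t$. For the position in row
$(x,y)$ and column $(x',y')$, put $u=x-x'$ and $v=y-y'$. If $u\neq 0$, define the \emph{slope} of
the position to be
\[
  \sigma\eqdef v_i/u_i,\qquad\text{where $i$ is the least index with }u_i\neq 0.
\]
Let $B$ have entry $\gamma_\sigma$ if $u\neq 0$, and entry $\alpha_1$ if $u=0$. For $s\in\F_q$, let
$E_s$ have entry $1$ if $v=su$, and entry $0$ otherwise. Our matrix is
\[
  M\eqdef B+\sum_{s\in\F_q}(\beta_s-\gamma_s)E_s.
\]

\textbf{Entries.} When $u\neq 0$, the equation $v=su$ can hold only for $s=\sigma$. So the entry
of $M$ is
\[
  \begin{cases}
    \lambda&\text{if }u=0\text{ and }v=0,\\
    \alpha_1&\text{if }u=0\text{ and }v\neq 0,\\
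    \beta_\sigma&\text{if }u\neq 0\text{ and }v=\sigma u,\\
    \gamma_\sigma&\text{if }u\neq 0\text{ and }v\neq\sigma u.
  \end{cases}
\]
Thus $M$ is an $(L,\lambda)$-matrix. It is symmetric, because replacing $(u,v)$ by $(-u,-v)$
changes neither the case nor the slope.

\textbf{Rank.} Row $(x,y)$ of $E_s$ depends only on $y-sx$, and so $\rank E_s\leq q^t$. Write
$B=\alpha_1J+B_1+\dotsb+B_t$, where $B_i$ has entry $\gamma_{v_i/u_i}-\alpha_1$ if
$u_1=\dotsb=u_{i-1}=0$ and $u_i\neq 0$, and entry $0$ otherwise. Row $(x,y)$ of $B_i$ depends only
on $x_1,\dotsc,x_i$ and $y_i$, and so $\rank B_i\leq q^{i+1}$. Altogether,
\[
  \rank M\leq 1+\sum_{i=1}^t q^{i+1}+q\cdot q^t\leq 3q^{t+1}.
\]

Given $n$, take the least $t\geq 1$ with $q^{2t}\geq n$. Then $q^t\leq q\sqrt{n}$, and any
$n$-by-$n$ principal submatrix of $M$ proves the theorem with $c=3q^2$.
\end{proof}

\subsection{Linear-sized matrices}
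The next lemma is not needed for Theorem~\ref{thm:main}. It is the block substitution of
\cite[Lemma~27]{bukh}, with the blocks supplied by Theorem~\ref{thm:square}.
\begin{lemma}\label{lem:blocks}
Let $C$ be an $m$-by-$m$ matrix with diagonal entries in $\alpha_1+D$ and all other entries in~$D$.
Then $\liminf_{r\to\infty}N(r,L)/r\geq m/\rank C$, where $m/0$ means~$\infty$.
\end{lemma}
\begin{proof}
Put $\lambda_{ii}=C_{ii}$, and $\lambda_{ij}=C_{ij}+\alpha_1$ for $i\neq j$. For each $l$,
Theorem~\ref{thm:square} provides $l$-by-$l$ $(L,\lambda_{ij})$-matrices $Q_{ij}$ of rank
$O_C(\sqrt{l})$. The block $Q_{ij}-C_{ij}I$ has $0$ on its diagonal if $i=j$, and $\alpha_1$ if
$i\neq j$. Hence these blocks form an $L$-matrix of size~$ml$. Its rank is at most
\[
  \rank(C\otimes I)+\sum_{i,j}\rank Q_{ij}=l\rank C+O_C(\sqrt{l}).
\]
So, for each real $\rho>\rank C$, we have $N(r,L)\geq m\lfloor r/\rho\rfloor$ for all large~$r$.
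\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:linear} and \ref{thm:compare}}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]\

\textbf{(a)$\implies$(b):} This is the contrapositive of Corollary~\ref{cor:upper}.

\textbf{(b)$\implies$(c):} By \eqref{eq:coset} we may take $\lambda=0$ in Theorem~\ref{thm:square}.
This yields symmetric $L$-matrices of size $\lfloor r^2/c^2\rfloor$ and rank at most~$r$.

\textbf{(c)$\implies$(a):} Take $r$ large.
\end{proof}

The proof of Theorem~\ref{thm:linear} follows the plan of \cite{bukh}. The determinant argument is
the simplest case of Theorem~9 there, and a congruence replaces the explicit matrix of Theorem~28.
\begin{proof}[Proof of Theorem~\ref{thm:linear}]
If $M$ is an $L$-matrix of size $N(r,L)$ and rank at most $r$, then Lemma~\ref{lem:blocks} applies
to $C=\alpha_1J-M$. It shows that $\liminf_{s\to\infty} N(s,L)/s\geq N(r,L)/(r+1)$ for every~$r$.
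Hence the lower and upper limits coincide.

\textbf{(a)$\implies$(b):} Take an $L$-matrix of size $r+1$ and rank at most $r-1$, and replace
each entry $\alpha_i$ by a variable~$x_i$. For $m\in\{r,r+1\}$, let $P_m\in\Z[x_1,\dotsc,x_k]$ be
the leading principal minor of order~$m$. It is homogeneous of degree $m$, it vanishes at
$(\alpha_1,\dotsc,\alpha_k)$, and $P_m(1,\dotsc,1)=\det(J-I)=(-1)^{m-1}(m-1)$. So
$P=(-1)^r(P_{r+1}+x_1P_r)$ has the required properties.

\textbf{(b)$\implies$(c):} Let $d=\deg P$, and note that $d\geq 1$. Let $\mu_1,\dotsc,\mu_m$ be the
values at $(\alpha_1,\dotsc,\alpha_k)$ of all the monomials of degree $d-1$; they are non-zero.
Consider the additive group $H=D\mu_1+\dotsb+D\mu_m$. Exchanging one factor in a product of $d$
elements of $L$ changes the product by an element of~$H$. Therefore all such products are congruent
modulo $H$, and each such product $\pi$ satisfies
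\[
  \pi=P(1,\dotsc,1)\pi\equiv P(\alpha_1,\dotsc,\alpha_k)=0\pmod H.
\]
In particular, $\alpha_1\mu_i=\sum_j\delta_{ij}\mu_j$ for some $\delta_{ij}\in D$. The matrix
$C=\alpha_1I-(\delta_{ij})$ annihilates the vector $(\mu_1,\dotsc,\mu_m)^T$, so $\rank C<m$.
Now apply Lemma~\ref{lem:blocks}.

\textbf{(c)$\implies$(a):} Take $r$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
If there is no primitive linear relation, then $N(r,L)\leq kr+1\leq N(kr+1,L')$ by
Corollary~\ref{cor:upper}. Otherwise, let $A$ be such a relation. As observed in
\cite[Lemma~30]{bukh}, every integer relation $\sum R_i\alpha_i=0$ is then valid for $L'$ too,
because both $A$ and $R+(1-\sum R_i)A$ are primitive. Hence $\alpha_i\mapsto\alpha_i'$ extends to
an additive map $\phi\colon G\to F$. By Lemma~\ref{lem:additive}, it turns an $L$-matrix of rank at
most $r$ into an $L'$-matrix of rank at most~$kr$.
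\end{proof}

\section{Remarks and open problems}\label{sec:remarks}
\begin{itemize}
\item The coefficient $k$ in Corollary~\ref{cor:upper} is optimal for every~$k$. Let
$\theta=2^{1/k}\in\R$ and $L=\{2,2+\theta,\dotsc,2+\theta^{k-1}\}$, with $\alpha_1=2$. The elements
of $L$ are linearly independent over $\Q$, so there is no primitive linear relation. The group $D$
is generated by $\theta,\dotsc,\theta^{k-1}$, and so Lemma~\ref{lem:blocks} applies to the
$k$-by-$k$ rank-one matrix $C_{ij}=2\theta^{i-j}$. Therefore $N(r,L)=(k+o(1))r$.

\item The proof of Theorem~\ref{thm:square} gives $N(r,L)\geq\lfloor r^2/(9q^4)\rfloor$ whenever $q$
is a prime and $-\alpha_1$ is a sum of at most $q$ differences of elements of~$L$. We have not tried
to optimize the dependence on~$q$.

\item Theorem~\ref{thm:main} determines the order of $N(r,L)$ only when it is linear or when
$k\leq 2$. For $k=3$ the order is sometimes cubic \cite{rakhmonov_yip}. Is there a set $L$ for which
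$N(r,L)$ grows faster than $r^2$ but slower than~$r^3$?
\end{itemize}

\end{document}
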